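# Polar decomposition of semigroups generated by non-quadratic operators and the complex Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the selfadjoint part of the polar decomposition, for short times, of semigroups generated by accretive pseudodifferential operators with analytic symbols. The class we treat contains the Kramers–Fokker–Planck operators whose potential is analytic with bounded Hessian in a strip. Below an explicit energy, and up to a bounded error, the logarithm of this selfadjoint part quantizes the initial velocity of a solution of the homogeneous complex Monge–Ampère equation. This gives the corresponding singular values of the semigroup, including exponentially small ones, up to a bounded factor. We also obtain sharp anisotropic bounds and regularizing effects, which contain those proved by P. Alphonse and J. Bernier for quadratic symbols. The energy range is optimal, and analyticity cannot be replaced by any other Gevrey regularity.

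## 1. Introduction

This paper deals with evolution equations on $L^2(\mathbb R^n)$ of the form
$$\partial_tu+Pu=0,\qquad P=p^w(x,D_x),$$
where the Weyl symbol $p$ is complex-valued and has a nonnegative real part. The solution operator has a polar decomposition
$$e^{-tP}=e^{-H_t}U_t,\qquad H_t=-\tfrac12\log\big(e^{-tP}e^{-tP^*}\big).\tag{1.1}$$
Here $U_t$ is a partial isometry, and $H_t=+\infty$ on the kernel of $e^{-tP^*}$. The decay and the smoothing produced by the semigroup are encoded in $H_t$.

When $p$ is a quadratic form, Alphonse and Bernier [AB] showed that $H_t=ta_t^w$ for a nonnegative quadratic form $a_t$. From a sharp lower bound on $a_t$, they deduced the regularizing effects conjectured by Hitrik, Pravda-Starov and Viola [HPV1]. They left open the problem of treating non-quadratic operators [AB, Section 1].

There are two obstacles. First, $a_t$ is obtained from the logarithm of a $2n\times2n$ matrix. For a general symbol, the natural substitute is a Baker–Campbell–Hausdorff series, which is not expected to converge (see [HLW, Chapter IX]). Second, $H_t$ depends on exponentially small singular values, which a parametrix with polynomial errors does not see.

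We solve this problem for the selfadjoint part, for analytic symbols of at most quadratic growth. If $\rho$ is the radius of analyticity, we prove that below energies of order $\rho^2/t$,
$$H_t=\operatorname{Op}(\alpha_t)+O(1),\qquad \alpha_t=(1+O(t))\int_0^t\operatorname{Re}p\circ e^{-sH_{\operatorname{Im}p}}\,ds.$$
The remainder is measured in operator norm, and $\alpha_t$ is a $C^{1,1}$ function obtained from $p$ by a purely classical construction. The estimates are uniform in the semiclassical limit, where $\alpha_t$ has size $1/h$.

The proof has two steps. We first show that the range of $e^{-tP}$, with its natural norm, is a weighted space of entire functions, up to exponentially small errors. We then compute the logarithm of the operator that compares this norm with the $L^2$ norm. The second step is a problem of complex interpolation, and this is how the Monge–Ampère equation appears. We do not describe the factor $U_t$.

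**Outline of the work.** Section 2 states the results and relates them to earlier work. Section 3 describes the range of the semigroup, and Section 4 its selfadjoint part. Regularizing effects are proved in Section 5 and optimality in Section 6. Section 7 is an appendix with two technical proofs.

**Convention.** Unless otherwise stated, the constants $C$, and those in $O(\cdot)$, depend only on $n$ and on the number $L$ of Section 2.1. They may change from line to line.

**Notations.**

1. For $z,w\in\mathbb C^n$, we write $z\cdot w=\sum z_jw_j$.
2. The Euclidean gradient of a real function on $\mathbb C^n$ is viewed as the vector $\nabla f=2\partial_{\bar z}f\in\mathbb C^n$. Its real Hessian is $\nabla^2f$.
3. The min–max values of a selfadjoint operator $A$ are $\lambda_1(A)\le\lambda_2(A)\le\cdots$. The singular values of a bounded operator $T$ are $s_j(T)=(-\lambda_j(-TT^*))^{1/2}$.

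## 2. Formalism and main results

### 2.1. Symbols, accumulated damping and Bargmann transform

Let $L\ge1$ and $\rho\ge1/L$. We write $p=a+ib$, with $a$ and $b$ real on $\mathbb R^{2n}$, and make the following assumption.

**(H)** The symbol $p$ is holomorphic in $\Omega_\rho=\{Z\in\mathbb C^{2n}:|\operatorname{Im}Z|<\rho\}$, where $p'$ grows at most linearly. Moreover,
$$a\ge0\ \text{ and }\ \|a''\|\le L\ \text{ on }\mathbb R^{2n},\qquad \|p''(Z)\|\le L\,m(\operatorname{Re}Z)\ \text{ on }\Omega_\rho,\qquad m:=1+\frac{\sqrt a}{\rho}.$$

The linear growth is only used qualitatively. We say that **(H+)** holds if, in addition, $\|p''\|\le L$ on $\Omega_\rho$. Quadratic forms with nonnegative real part satisfy (H+) for every $\rho$.

Under (H), we have $|\nabla a|\le C\sqrt a$. Hence $\sqrt a$ is $C$-Lipschitz and $m$ is $(C/\rho)$-Lipschitz. The operator $-P$, with its maximal domain, generates a semigroup that preserves the Schwartz space $\mathscr S$ (Section 7.2).

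The role played in [AB] by the singular space is taken here by the *accumulated damping*
$$g_t(X)=\int_0^ta\big(e^{-sH_b}X\big)\,ds,\qquad H_b=\partial_\xi b\cdot\partial_x-\partial_xb\cdot\partial_\xi .$$

We use on $\mathbb C^{2n}$ the unitary coordinates $z=(x-i\xi)/\sqrt2$ and $w=(x+i\xi)/\sqrt2$, and we write $p=p(z,w)$. Then $|\operatorname{Im}Z|=|w-\bar z|/\sqrt2$. The real phase space $\{w=\bar z\}$ is identified with $\mathbb C^n$ through $z$, and $H_b$ becomes the vector field $\frac i2\nabla b$.

The Bargmann transform identifies $L^2(\mathbb R^n)$ with the space $\mathcal F$ of entire functions in $L^2(\nu)$, where $d\nu=\pi^{-n}e^{-|z|^2}dz$. The Weyl quantizations of $z_j$ and $w_j$ become the multiplication by $z_j$ and $\partial_{z_j}$. We make this identification throughout. The anti-Wick, or Toeplitz, quantization and the weighted norms are defined by
$$\langle\operatorname{Op}(f)F,F\rangle=\int f|F|^2d\nu,\qquad \|F\|_\Psi^2=\int|F|^2e^{2\Psi}d\nu .$$

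### 2.2. Polar decomposition of semigroups generated by non-quadratic operators

We fix parameters
$$0<\varepsilon\le\varepsilon_0,\qquad 0<t\le\varepsilon^3,\qquad E=\frac{\varepsilon^2\rho^2}{t},\tag{2.1}$$
where $\varepsilon_0>0$ is small and depends only on $n$ and $L$. In particular $e^{-E}\le 1/E\le C\varepsilon$.

The symbol of $H_t$ is built in two steps. First, we solve the Hamilton–Jacobi equation
$$\partial_s\psi=\mathcal G(z,\nabla\psi),\quad\psi_0=0,\qquad\text{where}\quad\mathcal G(z,\theta)=\operatorname{Re}p(z,\bar z-\bar\theta),\tag{2.2}$$
and we truncate the solution smoothly above the level $3E$. This gives a bounded function $\varphi_t$ with small Hessian (Proposition 3.2).

Second, let $\Sigma=\{0<\operatorname{Re}\zeta<1\}$, and let $\omega_\zeta$ be its harmonic measure seen from $\zeta$. Let $\mathcal H^2$ be the space of holomorphic maps $\Sigma\to\mathbb C^n$ that correspond to the Hardy space of the disc under a conformal map. For a bounded function $\varphi$ and $0<\tau<1$, set
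$$u_\tau(z)=\sup\Big\{\int_{\operatorname{Re}\sigma=1}\varphi(z+f)\,d\omega_\tau-\frac12\int_{\partial\Sigma}|f|^2d\omega_\tau\ :\ f\in\mathcal H^2,\ f(\tau)=0\Big\}.\tag{2.3}$$
We define
$$\alpha_t=\lim_{\tau\to0^+}\frac{u_\tau}{\tau}\quad\text{for }\varphi=\varphi_t .\tag{2.4}$$

The function $\Phi(\zeta,z)=|z|^2-2u_{\operatorname{Re}\zeta}(z)$ is the Perron solution of
$$(i\partial\bar\partial\Phi)^{n+1}=0\ \text{ in }\Sigma\times\mathbb C^n,\qquad\Phi|_{\operatorname{Re}\zeta=0}=|z|^2,\qquad\Phi|_{\operatorname{Re}\zeta=1}=|z|^2-2\varphi_t$$
(Remark 4.4). In other words, $-2\alpha_t$ is the initial velocity of a geodesic in the space of Kähler potentials, in the sense of Mabuchi, Semmes [Se] and Donaldson [Do].

**Theorem 2.1.** *Assume (H) and (2.1). The limit (2.4) exists, is bounded, and satisfies $\|\nabla^2\alpha_t\|_\infty\le C\varepsilon$. The operator $A_t=\operatorname{Op}(\alpha_t)$ has the following properties.*

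*(i) $H_t\ge A_t-C\varepsilon$.*

*(ii) For every smooth $f$ whose derivative has compact support in $(-\infty,E]$,*
$$\|f(H_t)-f(A_t)\|\le C\varepsilon\,\|\widehat{f'}\|_{L^1}.$$

*(iii) For every $j$, $s_j(e^{-tP})\le e^{-\lambda_j(A_t)+C\varepsilon}$. If $\lambda_j(A_t)\le E$, then also $s_j(e^{-tP})\ge e^{-\lambda_j(A_t)-C\varepsilon}$.*

*(iv) If $\sup a\le E/t$, then $U_t$ is unitary and $\|H_t-A_t\|\le C\varepsilon$.*

In (ii), one can take $f(x)=x$ on $[-E/2,E/2]$ with $\|\widehat{f'}\|_{L^1}\le C$. The size of the symbol is given by the next result.

**Theorem 2.2.** *Under the same assumptions,*
$$(1-Ct)\min(g_t,3E)\le\alpha_t\le(1+Ct)\,g_t .$$

Since the constants do not depend on $\rho$, these theorems have a semiclassical form.

**Corollary 2.3.** *Fix $p$, $\varepsilon$ and $t$ as above. Let $P_h=p^w(x,hD_x)$, and write $e^{-tP_h/h}=e^{-H_{t,h}/h}U_{t,h}$. The following statements hold as $h\to0$.*

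*(i) If $\inf\alpha_t<E$, then $\|e^{-tP_h/h}\|=\exp\big(-h^{-1}\inf\alpha_t+O(\varepsilon)\big)$.*

*(ii) Let $\lambda<\lambda'<E$. Assume that $\{\alpha_t\le\lambda'\}$ is bounded and that $\{\alpha_t=\lambda\}$ is a null set. Then*
$$\#\big\{j:s_j(e^{-tP_h/h})\ge e^{-\lambda/h}\big\}=(2\pi h)^{-n}\big(\operatorname{vol}_{\mathbb R^{2n}}\{\alpha_t\le\lambda\}+o(1)\big).$$

*(iii) Let $e_{X,h}$ be the normalized coherent state centered at $X$, and let $f$ be as in Theorem 2.1(ii). Then $\langle f(H_{t,h})e_{X,h},e_{X,h}\rangle\to f(\alpha_t(X))$.*

By (iii), the function $\min(\alpha_t,E)$ does not depend on the choice of the truncation.

**Example 2.4.** If $p$ is quadratic, (iii) shows that $\min(\alpha_t,E)=\min(ta_t,E)$, where $a_t$ is the form of [AB]. Letting $\rho\to\infty$ in Theorem 2.2 gives $ta_t=(1+O(t))g_t$. Let $F$ be the Hamilton map of $p$ and $k_0$ the index of its singular space. A Taylor expansion shows that $g_t(X)$ is comparable to $\sum_{j\le k_0}t^{2j+1}a((\operatorname{Im}F)^jX)$ for small $t$. We thus recover [AB, Theorem 2.2] in a two-sided form.

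**Example 2.5.** Let $V$ be real on $\mathbb R^d$, and holomorphic with bounded Hessian in a strip. The Kramers–Fokker–Planck symbol
$$p=|\eta|^2+|v|^2+i\big(v\cdot\xi-\nabla V(x)\cdot\eta\big)$$
satisfies (H), since the only unbounded part of $p''$ is $V'''(x)\eta$. Along the flow of $H_b$, the vector $y=(v,\eta)$ satisfies $\dot y=-(\nabla V,\xi)$ and $|\ddot y|\le C|y|$. Hence, for small $t$,
$$g_t\asymp t\big(|v|^2+|\eta|^2\big)+t^3\big(|\xi|^2+|\nabla V(x)|^2\big).$$
Short-time estimates and parametrices for this operator can be found in [HN, HSS, ABL]. Theorem 2.1 adds a description of its modulus and of its singular values.

**Example 2.6.** For the same potentials, $p=|\xi|^2+iV(x)$ satisfies (H+), and $g_t=t|\xi+\frac t2\nabla V|^2+\frac{t^3}{12}|\nabla V|^2$. For small fixed $t$ and $h\to0$,
$$\big\|e^{-t(-h^2\Delta+iV)/h}\big\|=\exp\Big(-(1+O(t))\frac{t^3\inf|\nabla V|^2}{12h}+O(1)\Big).$$

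**Earlier work.** Propagating exponential weights by (2.2) is a method of Sjöstrand [Sj2]. He used it for smooth symbols and times $t\le h^\delta$ to bound the semigroup from above. It was applied to quadratic operators in [HPV2]. See also [KT] for phase space parametrices with smooth symbols. Our upper bound in Section 3 follows this method. The additional points there are the truncation and the reverse inequality.

The link between Monge–Ampère geodesics and logarithms of operators comparing two weighted norms comes from Kähler quantization [PS, Be2]. On compact polarized manifolds, Finski [F1, F2] proved that these logarithms are asymptotically Toeplitz, with the velocity of the geodesic as symbol. For continuous metrics, his error is $o(1/h)$ in our normalization. Theorem 4.1 below is a version on $\mathbb C^n$ with a bounded error, which does not require the geodesic to be smooth. This matters because such geodesics are not smooth in general [LV].

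Deleporte and Zelditch [DZ] described non-unitary propagators of analytic Toeplitz operators as Fourier integral operators. They related them to the initial value problem for geodesics, and suggested looking for a polar decomposition at the classical level. We are not aware of an earlier identification of $H_t$ for a general class of non-normal, non-quadratic operators.

### 2.3. Regularizing effects

The accumulated damping also tells which derivatives and moments the semigroup controls.

**Theorem 2.7.** *Assume (H+). There is $t_0=t_0(n,L)>0$ such that, for $0<t\le t_0$, $k\ge1$, and all real linear forms $\ell_1,\dots,\ell_k$ satisfying $\ell_j^2\le1+g_t$ on $\mathbb R^{2n}$,*
$$\big\|\ell_1^w\cdots\ell_k^w\,e^{-tP}\big\|\le C^k\Big(\sqrt{k!}+\Big(\frac{\sqrt t}{\rho}\Big)^kk!\Big).$$

The growth is therefore $\sqrt{k!}$ up to the order $k\sim\rho^2/t$, and it is of analytic type beyond. In the quadratic case, let $X_0$ be orthogonal to the singular space, with index $k_{X_0}$. By Example 2.4 and [AB, Lemma 5.1], $\langle X_0,X\rangle^2\lesssim|X_0|^2t^{-2k_{X_0}-1}g_t(X)$. Letting $\rho\to\infty$, we recover [AB, Theorem 2.6].

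### 2.4. Optimality

For $\sigma\ge1$, set
$$J(y)=e^{-2|y|^{1/\sigma}},\qquad V(x)=\int_{\mathbb R}(1-\cos xy)J(y)\,dy .$$
The function $V$ is nonnegative, bounded, and of Gevrey class $\sigma$. For $\sigma=1$, it equals $x^2/(4+x^2)$.

**Proposition 2.8.** *Let $p_\beta=\xi^2+V(x)-i\beta x$ and $\gamma=\frac23+\frac1{3\sigma}$. For large $\beta$ and all $t>0$,*
$$g_t\ge\frac{\beta^2t^3}{12},\qquad\text{whereas}\qquad\inf\operatorname{Spec}H_t\le4\beta^\gamma t .$$

The derivatives of $p_\beta$ of order at least two do not depend on $\beta$. Choose $\beta=K/t^2$ with $K \geq 1$. Then $g_t\ge K^2/(12t)$, while $\inf\operatorname{Spec}H_t\le4K^\gamma t^{1-2\gamma}$.

- If $\sigma=1$, then (H+) holds with $\rho=1$ and $\gamma=1$. Letting $K\to\infty$ shows that no uniform bound $H_t\ge c\operatorname{Op}(\min(g_t,E))-C$ can hold when $tE\to\infty$. So the energy range $E\sim\rho^2/t$ cannot be enlarged.
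- If $\sigma>1$, then $\gamma<1$. Taking $K=1$ and $t\to0$ shows that such a bound already fails for $E=c/t$. So Theorems 2.1 and 2.2 do not extend to any non-analytic Gevrey class.

## 3. The range of the semigroup

In this section, (H) and (2.1) are in force. We compare $e^{-tP}e^{-tP^*}$ with Toeplitz operators whose symbols are exponentials.

Our basic tool is a global version of the quantization–multiplication formula of [CF, Sj1]. It is proved in Section 7.1.

**Lemma 3.1.** *Let $\Psi$ be smooth, real and bounded, with $|\nabla\Psi|\le\rho/16$ and $\|\nabla^2\Psi\|\le1/16$. For $F\in\mathscr S$,*
$$\Big|\operatorname{Re}\langle PF,F\rangle_\Psi-\int\mathcal G(z,\nabla\Psi)|F|^2e^{2\Psi}d\nu\Big|\le C\int m|F|^2e^{2\Psi}d\nu .$$
*Under (H+), $m$ can be replaced by $1$.*

The lemma also applies to $P^*$, with $\mathcal G$ replaced by $\mathcal G^*(y,\theta)=\operatorname{Re}p(y-\theta,\bar y)$. Taking $\Psi=0$ and using $Cm\le a/2+C$, we get
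$$\operatorname{Re}\langle PF,F\rangle\ge\frac12\int a|F|^2d\nu-C\|F\|^2,\tag{3.1}$$
and likewise for $P^*$.

For $|\theta|<\rho$, we have
$$\mathcal G(z,0)=a(z),\qquad\nabla_\theta\mathcal G(z,0)=-H_b-\tfrac12\nabla a,\qquad\|\mathcal G''(z,\theta)\|\le Cm(z).\tag{3.2}$$
Linear interpolation in $\mu$ then gives, for $0\le\mu\le2$ and $|\theta|\le\rho/4$,
$$\mathcal G(z,\mu\theta)=\mu\,\mathcal G(z,\theta)+(1-\mu)a(z)+O\big(|1-\mu|\,m(z)|\theta|^2\big).\tag{3.3}$$
The same formula holds for $\mathcal G^*$.

### 3.1. Construction of the weight

**Proposition 3.2.** *There is a smooth function $\varphi_s(z)$ on $[0,t]\times\mathbb C^n$, with $\varphi_0=0$, such that*
$$0\le\varphi_s\le8E,\qquad|\nabla\varphi_s|^2\le Ct\varphi_s,\qquad\|\nabla^2\varphi_s\|\le C\varepsilon,\tag{3.4}$$
$$(1-Ct)\min(g_s,3E)\le\varphi_s\le(1+Ct)g_s .\tag{3.5}$$
*Moreover, the defect $R_s=\mathcal G(z,\nabla\varphi_s)-\partial_s\varphi_s$ satisfies*
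$$0\le R_s\le C(a+E),\qquad R_s=0\ \text{ where }\ \varphi_s\le\tfrac72E .\tag{3.6}$$

*Proof.* **1. Characteristics.** The characteristics of (2.2) solve
$$\dot z=-\nabla_\theta\mathcal G,\qquad\dot\theta=\nabla_z\mathcal G,\qquad\dot\psi=\mathcal G-\langle\theta,\nabla_\theta\mathcal G\rangle_{\mathbb R^{2n}},$$
with $\theta(0)=0$ and $\psi(0)=0$. By (3.2),
$$|\dot z-H_b(z)|+|\dot\theta|\le C(\sqrt a+m|\theta|),\qquad|\dot\psi-a|\le Cm|\theta|^2 .\tag{3.7}$$

Set $I(s)=\int_0^sa(z(\sigma))\,d\sigma$. As long as $s\le t$ and $I(s)\le20E$, the Cauchy–Schwarz inequality gives
$$\int_0^sm(z(\sigma))\,d\sigma\le s+\frac{\sqrt{sI}}\rho\le C\varepsilon .$$
By Gronwall's lemma,
$$|\theta|\le C\sqrt{sI}\le C\varepsilon\rho,\qquad\psi=(1+O(\varepsilon t))I,\tag{3.8}$$
and the linearized flow is $\mathrm{Id}+O(\varepsilon)$. Since $p'$ grows at most linearly, the characteristic can be continued as long as $I\le20E$. We call it *admissible* up to time $s$ if $I(s)<20E$.

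**2. The local solution.** Suppose that two admissible characteristics have the same position at time $s$. Their difference $(\Delta z,\Delta\theta)$ satisfies $|\Delta\theta(s)|\le C\varepsilon\rho$. While $|\Delta z|\le\rho$, the function $m$ is at most $Cm(z(\sigma))$ on the segment joining them. Gronwall's lemma, applied backward in time together with a continuity argument, gives
$$|(\Delta z,\Delta\theta)(\sigma)-(0,\Delta\theta(s))|\le C\varepsilon|\Delta\theta(s)|,\qquad0\le\sigma\le s .$$
Since $\Delta\theta(0)=0$, we get $\Delta\theta(s)=0$, and the two characteristics coincide.

The admissible characteristics therefore foliate a relatively open set $\mathcal U\subset[0,t]\times\mathbb C^n$, which contains $\{s=0\}$. On $\mathcal U$ they define a smooth solution $\psi$ of (2.2), with
$$\nabla\psi=\theta,\qquad|\nabla\psi|^2\le Ct\psi,\qquad\|\nabla^2\psi\|\le C\varepsilon .$$
Moreover, $I\to20E$ at the boundary of $\mathcal U$. Indeed, consider characteristics whose endpoints converge and for which $\sup I<20E$. By (3.8), a subsequence converges to an admissible characteristic, so the limit point lies in $\mathcal U$.

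**3. Comparison with $g_s$.** Let $\tilde z$ be the trajectory of $H_b$ that has the same position at time $s$ as an admissible characteristic. The same Gronwall argument and (3.7) give $|z-\tilde z|\le C\sqrt{sI(s)}$ on $[0,s]$. Since $\sqrt a$ is Lipschitz, $|\sqrt{g_s}-\sqrt I|\le Cs\sqrt I$. Hence
$$\psi_s=(1+O(t))g_s\quad\text{on }\mathcal U .$$
Along a trajectory of $H_b$, the quantity $g_s$ is nondecreasing. Considering the first exit time from $\mathcal U$, we obtain $g_s\ge19E$ outside $\mathcal U$.

**4. Truncation.** Fix a smooth, concave, nondecreasing function $\Gamma$ with $\Gamma(r)=r$ for $r\le1$ and $\Gamma(r)=2$ for $r\ge3$. Set
$$E_s=4e^{-s}E,\qquad\varphi_s=E_s\,\Gamma(\psi_s/E_s)\ \text{ on }\mathcal U,\qquad\varphi_s=2E_s\ \text{ elsewhere}.$$
This function is smooth by Step 2. Properties (3.4) and (3.5) follow from Steps 2 and 3.

Outside $\mathcal U$, we have $R_s=a+2E_s$. On $\mathcal U$, write $r=\psi_s/E_s$ and $\mu=\Gamma'(r)\in[0,1]$. By (2.2) and (3.3),
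$$R_s=(1-\mu)a+E_s\big(\Gamma(r)-r\Gamma'(r)\big)+O\big((1-\mu)\,m\,tE\big).$$
Concavity gives $1-\mu\le\Gamma(r)-r\Gamma'(r)\le2$. Also,
$$m\,tE=tE+\varepsilon\sqrt{tEa}\le C\varepsilon(a+E).$$
This proves the inequalities in (3.6). Finally, $\varphi_s\le\frac72E$ implies $r\le1$, and then $R_s=0$. ∎

### 3.2. Forward and backward estimates

Let $\varphi$ be smooth and bounded, with $\|\nabla^2\varphi\|\le\kappa\le1/4$. Its gradient is then bounded. Set
$$\varphi^\sharp(y)=\sup_z\Big(\varphi(z)-\tfrac12|z-y|^2\Big).\tag{3.9}$$
The supremum is attained at the unique point $z$ such that $y=z-\nabla\varphi(z)$. The function $\varphi^\sharp$ is smooth, and
$$\nabla\varphi^\sharp(y)=\nabla\varphi(z),\qquad\|\nabla^2\varphi^\sharp\|\le\frac\kappa{1-\kappa},\qquad\varphi\le\varphi^\sharp\le\varphi+|\nabla\varphi|^2 .\tag{3.10}$$

**Proposition 3.3.** *The operator $T=e^{-tP}$ satisfies*
$$TT^*\le e^{C\varepsilon}\operatorname{Op}(e^{2\varphi_t})^{-1},\qquad\operatorname{Op}(e^{-2\varphi_t^\sharp})\le e^{C\varepsilon}\big(TT^*+e^{-4E}\big).$$
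*The term $e^{-4E}$ can be dropped if $R\equiv0$.*

*Proof.* Let $\delta=\varepsilon/E$. Multiplying a weight by $1\pm\delta$ changes the norms below by a factor $e^{O(\varepsilon)}$ only. It creates a term $-\delta a$, which absorbs the error in Lemma 3.1, because
$$Cm-\delta a\le C+\frac{C}{\delta\rho^2}\le\frac{C\varepsilon}t .\tag{3.11}$$

**1. Forward estimate.** Let $F\in\mathscr S$, $F_s=e^{-sP}F$ and $\Psi_s=(1-\delta)\varphi_s$. By (3.3), (3.4) and $\delta tE\le1$,
$$\partial_s\Psi_s-\mathcal G(z,\nabla\Psi_s)=-(1-\delta)R_s-\delta a+O(m).$$
Lemma 3.1, (3.6) and (3.11) give
$$\frac d{ds}\|F_s\|_{\Psi_s}^2\le\frac{C\varepsilon}t\|F_s\|^2_{\Psi_s}.$$
Hence $\|\operatorname{Op}(e^{2\varphi_t})^{1/2}T\|\le e^{C\varepsilon}$. Taking adjoints gives the first inequality.

**2. Backward estimate.** Let $W\in\mathscr S$, $W_s=e^{-(t-s)P^*}W$ and $\Psi_s=-(1+\delta)\varphi_s^\sharp$. If $y=z-\nabla\varphi_s(z)$, then
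$$\partial_s\varphi_s^\sharp(y)=\partial_s\varphi_s(z),\qquad\mathcal G^*\big(y,-\nabla\varphi^\sharp_s(y)\big)=\operatorname{Re}p(z,\bar y)=\mathcal G\big(z,\nabla\varphi_s(z)\big).$$
By (3.3) for $\mathcal G^*$,
$$\partial_s\Psi_s(y)+\mathcal G^*(y,\nabla\Psi_s(y))=(1+\delta)R_s(z)-\delta a(y)+O(m(y)).$$
Lemma 3.1 and (3.11) now give
$$\frac d{ds}\|W_s\|_{\Psi_s}^2\le\frac{C\varepsilon}t\|W_s\|_{\Psi_s}^2+4\int R_s(z)\,|W_s(y)|^2e^{-2\varphi_s^\sharp(y)}d\nu(y).$$

At a point where $R_s(z)\ne0$, (3.4) and (3.6) imply
$$\varphi_s^\sharp(y)=\varphi_s(z)-\tfrac12|\nabla\varphi_s(z)|^2\ge3E .$$
Since $|z-y|^2\le CtE$, we also have $R_s(z)\le C(a(y)+E)$. Moreover, (3.1) for $P^*$ gives $\|W_s\|\le C\|W\|$ and
$$\int_0^t\!\!\int a|W_s|^2d\nu\,ds\le C\|W\|^2 .$$
The time integral of the last term in the differential inequality is therefore at most $CEe^{-6E}\|W\|^2\le e^{-4E}\|W\|^2$. We conclude by Gronwall's lemma, since $\Psi_0=0$, $W_0=T^*W$ and $W_t=W$. ∎

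## 4. Study of the selfadjoint part

### 4.1. The logarithm of a Toeplitz operator

The following result does not involve $P$. Its error term is independent of the size of $\varphi$ and of $\nabla\varphi$.

**Theorem 4.1.** *Let $\varphi$ be smooth, real and bounded, with $\|\nabla^2\varphi\|\le\kappa\le1/4$. Define $u_\tau$ by (2.3). Then $\alpha=\lim_{\tau\to0}u_\tau/\tau$ exists, and*
$$\varphi\le\alpha\le\varphi^\sharp,\qquad\|\nabla^2\alpha\|_\infty\le2\kappa .$$
*Moreover, with $C=C(n)$,*
$$2\operatorname{Op}(\alpha)-C\kappa\le\log\operatorname{Op}(e^{2\varphi})\le2\operatorname{Op}(\alpha).$$

The upper bound will come from Berndtsson's positivity theorem. We obtain the lower bound by applying the upper bound to a dual weight.

For a function $\phi$ on $\mathbb C^n$, let $\phi^*(y)=\sup_z\big(2\operatorname{Re}z\cdot\bar y-\phi(z)\big)$ be its Legendre transform. Then
$$\big(|z|^2-2\varphi\big)^*=|y|^2+2\varphi^\sharp .$$

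**Lemma 4.2.** *We have $\operatorname{Op}(e^{2\varphi})^{-1}\le e^{C\kappa}\operatorname{Op}(e^{-2\varphi^\sharp})$.*

*Proof.* Let $F$ and $W$ be polynomials. The holomorphic $2n$-form $F(z)\overline{W(\bar w)}e^{-z\cdot w}dz\wedge dw$ is closed. On the contours $w=\bar z-2r\partial_z\varphi(z)$, $0\le r\le1$, it has uniform Gaussian decay, because $\nabla\varphi$ is bounded. By Stokes' formula,
$$\langle F,W\rangle=\pi^{-n}\int F(z)\overline{W(y)}\,e^{-z\cdot\bar y}\det(I-2\varphi_{z\bar z})\,dz,\qquad y=z-\nabla\varphi(z).$$
On this contour,
$$2\operatorname{Re}z\cdot\bar y=|z|^2-2\varphi(z)+|y|^2+2\varphi^\sharp(y).$$
The determinant above and the Jacobian of $z\mapsto y$ are $e^{O(\kappa)}$. The Cauchy–Schwarz inequality gives
$$|\langle F,W\rangle|\le e^{C\kappa}\|F\|_\varphi\|W\|_{-\varphi^\sharp}.$$
This extends to $\mathcal F$ by density. It remains to take $F=\operatorname{Op}(e^{2\varphi})^{-1}W$. ∎

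Let $-v_\tau$ be the function (2.3) associated with $-\varphi^\sharp$. We put $u_0=v_0=0$, $u_1=\varphi$, $v_1=\varphi^\sharp$, and
$$\phi_\tau=|z|^2-2u_\tau,\qquad\chi_\tau=|z|^2+2v_\tau .$$
The next lemma is a form of the duality theorem of complex interpolation (compare [Se, BCKR]).

**Lemma 4.3.** *For every $\tau$, we have $\chi_\tau=\phi_\tau^*$ and $\phi_\tau=\chi_\tau^*$. The functions $\phi_{\operatorname{Re}\zeta}(z)$ and $\chi_{\operatorname{Re}\zeta}(z)$ are plurisubharmonic on $\Sigma\times\mathbb C^n$ and uniformly convex in $z$. The functions $u$ and $v$ are bounded and Lipschitz on $[0,1]\times\mathbb C^n$.*

*Proof.* The duality holds for $\tau=0$ and $\tau=1$, so the roles of $\phi$ and $\chi$ are symmetric. Since the strip is invariant under vertical translations, (2.3) can be written as
$$\phi_{\operatorname{Re}\zeta}(z)=\inf\Big\{\int_{\partial\Sigma}\phi_{\operatorname{Re}\sigma}(f(\sigma))\,d\omega_\zeta(\sigma):f\in\mathcal H^2,\ f(\zeta)=z\Big\}.\tag{4.1}$$
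The functional is convex, continuous and coercive, so the infimum is attained.

For $f,k\in\mathcal H^2$, the product $f\cdot k$ belongs to the Hardy class $H^1$. By Fenchel's inequality,
$$2\operatorname{Re}f(\zeta)\cdot k(\zeta)=\int2\operatorname{Re}f\cdot k\,d\omega_\zeta\le\int\phi_{\operatorname{Re}\sigma}(f)\,d\omega_\zeta+\int\chi_{\operatorname{Re}\sigma}(\bar k)\,d\omega_\zeta .\tag{4.2}$$

Let $f$ be a minimizer in (4.1), and define $k=(\partial_z\phi_{\operatorname{Re}\sigma})(f)\in L^2(\omega_\zeta)$. The Euler–Lagrange equation says that $\int k\cdot f_1\,d\omega_\zeta=0$ for every $f_1\in\mathcal H^2$ vanishing at $\zeta$. After mapping $\Sigma$ onto the disc, with $\zeta$ sent to $0$, this means that the negative Fourier coefficients of $k$ vanish. Thus $k\in\mathcal H^2$. For this $k$, (4.2) is an equality. Therefore
$$\phi_{\operatorname{Re}\zeta}(z)=\max_{k\in\mathcal H^2}\Big(2\operatorname{Re}z\cdot k(\zeta)-\int\chi_{\operatorname{Re}\sigma}(\bar k)\,d\omega_\zeta\Big).\tag{4.3}$$

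Take $\zeta=\tau$ real. The map $\sigma\mapsto\overline{k(\bar\sigma)}$ belongs to $\mathcal H^2$, and $\omega_\tau$ is invariant under conjugation. Maximizing (4.3) first with $\overline{k(\tau)}$ fixed gives $\phi_\tau=\chi_\tau^*$. By symmetry, $\chi_\tau=\phi_\tau^*$.

Each function in the maximum (4.3) is pluriharmonic in $(\zeta,z)$. On the other hand, using the competitors $f-f(\zeta)+z$ in (4.1) expresses $\phi_{\operatorname{Re}\zeta}(z)$ as an infimum of continuous functions. It is therefore continuous and plurisubharmonic. As it does not depend on $\operatorname{Im}\zeta$, it is convex in $\tau=\operatorname{Re}\zeta$.

Next, $\phi_j-(1-\kappa)|z|^2$ is convex for $j=0,1$. By (4.1), $\phi_\tau-(1-\kappa)|z|^2$ is a partial minimum of a jointly convex functional of $(z,f-z)$. Hence it is convex too.

Finally, $\omega_\tau(\{\operatorname{Re}\sigma=1\})=\tau$, so (2.3) gives
$$\tau\varphi\le u_\tau\le\tau\sup\varphi,\qquad\operatorname{Lip}(u_\tau)\le\tau\|\nabla\varphi\|_\infty,\qquad\nabla^2u_\tau\ge-\tau\kappa,\tag{4.4}$$
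the last inequality being in the sense of distributions. In the same way,
$$v_\tau\le\tau\varphi^\sharp,\qquad\nabla^2v_\tau\le2\tau\kappa .\tag{4.5}$$
Let $M=\|\varphi\|_\infty$. Then $\chi_\tau\le\chi_1+2M(1-\tau)$, and by duality $u_\tau\le\varphi+M(1-\tau)$. With (4.4), this gives $|u_\tau|\le M\tau$ and $|u_\tau-\varphi|\le M(1-\tau)$. Being concave in $\tau$, the function $u_\tau$ is $M$-Lipschitz in $\tau$. The statements about $v$ and $\chi$ follow by symmetry. ∎

**Remark 4.4.** Let $\Phi'$ be plurisubharmonic on $\Sigma\times\mathbb C^n$, continuous up to the boundary, and bounded above by $|z|^2$ plus a constant. If $\Phi'$ lies below the boundary data, the submean inequality along the graphs in (4.1) gives $\Phi'\le\phi_{\operatorname{Re}\zeta}$. So $\phi_{\operatorname{Re}\zeta}(z)$ is the Perron solution announced in Section 2.2.

The next lemma is Berndtsson's argument [Be1, Be2], written in our setting.

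**Lemma 4.5.** *For $0\le\tau\le1$, we have $\operatorname{Op}(e^{2u_\tau})\ge\operatorname{Op}(e^{2\varphi})^\tau$ and $\operatorname{Op}(e^{-2v_\tau})\ge\operatorname{Op}(e^{-2\varphi^\sharp})^\tau$.*

*Proof.* By symmetry, it suffices to prove the first inequality. Let $K_\tau=\operatorname{Op}(e^{2u_\tau})$. We claim that $\langle K_{\operatorname{Re}\zeta}^{-1}W(\zeta),W(\zeta)\rangle$ is subharmonic for every holomorphic map $W:\Sigma\to\mathcal F$.

Mollifying $\phi$ in $(\tau,z)$ preserves plurisubharmonicity and uniform convexity in $z$. It approximates $K_\tau$ in norm, since $u$ is Lipschitz. To prove the claim, we may thus assume that $u$ is smooth with bounded derivatives.

Dots denote derivatives in $\tau$. Let $\Pi$ be the orthogonal projection onto the holomorphic functions in $L^2(e^{-\phi_\tau}\pi^{-n}dz)$, and let $\|\cdot\|$ denote the norm of this space. For $F\in\mathcal F$,
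$$\big\langle(\dot KK^{-1}\dot K-\ddot K)F,F\big\rangle=\pi^{-n}\int\ddot\phi\,|F|^2e^{-\phi}dz-\|(1-\Pi)(\dot\phi F)\|^2 .$$
Hörmander's estimate [Hö] states that
$$\|(1-\Pi)f\|^2\le\pi^{-n}\int|\bar\partial f|^2_{\partial\bar\partial\phi}\,e^{-\phi}dz .$$
Here $\bar\partial(\dot\phi F)=F\bar\partial\dot\phi$, and plurisubharmonicity in $(\zeta,z)$ gives $|\bar\partial\dot\phi|^2_{\partial\bar\partial\phi}\le\ddot\phi$. Hence $\ddot K\le\dot KK^{-1}\dot K$. For $Q=K^{-1}$, this reads $\ddot Q\ge\dot QQ^{-1}\dot Q$. Completing the square,
$$\Delta_\zeta\langle QW,W\rangle=\langle\ddot QW,W\rangle+4\operatorname{Re}\langle\dot QW',W\rangle+4\langle QW',W'\rangle\ge0,$$
which proves the claim.

Now take $W(\zeta)=K_1^{\zeta/2}F$. The corresponding subharmonic function is bounded and continuous on $\overline\Sigma$, and it equals $\|F\|_{\mathcal F}^2$ on $\partial\Sigma$. By the maximum principle, $K_1^{\tau/2}K_\tau^{-1}K_1^{\tau/2}\le1$. This is equivalent to $K_\tau\ge K_1^\tau$. ∎

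*Proof of Theorem 4.1.* Since $u_\tau$ is concave and Lipschitz in $\tau$, the limit $\alpha$ exists. Lemma 4.3 says that $v_\tau=u_\tau^\sharp$. By (3.9) and (4.4),
$$0\le v_\tau-u_\tau\le\tfrac12\operatorname{Lip}(u_\tau)^2\le\tfrac12\tau^2\|\nabla\varphi\|_\infty^2 .$$
Hence $v_\tau/\tau$ converges to the same function $\alpha$. From (4.4) and (4.5), we get $\varphi\le\alpha\le\varphi^\sharp$ and $-\kappa\le\nabla^2\alpha\le2\kappa$.

Both inequalities of Lemma 4.5 are equalities at $\tau=0$. Differentiating them there, by dominated convergence, gives
$$\log\operatorname{Op}(e^{2\varphi})\le2\operatorname{Op}(\alpha),\qquad\log\operatorname{Op}(e^{-2\varphi^\sharp})\le-2\operatorname{Op}(\alpha).$$
By Lemma 4.2 and the operator monotonicity of the logarithm,
$$\log\operatorname{Op}(e^{2\varphi})\ge-\log\operatorname{Op}(e^{-2\varphi^\sharp})-C\kappa\ge2\operatorname{Op}(\alpha)-C\kappa .\qquad∎$$

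### 4.2. Proofs of Theorems 2.1 and 2.2

We apply Theorem 4.1 to $\varphi_t$, with $\kappa=C\varepsilon$. This gives the existence and the regularity of $\alpha_t$. By (3.4) and (3.10), $\varphi_t\le\alpha_t\le(1+Ct)\varphi_t$. Together with (3.5), this proves Theorem 2.2.

Let $B=\frac12\log\operatorname{Op}(e^{2\varphi_t})$. Theorem 4.1, Proposition 3.3 and Lemma 4.2 yield
$$\|B-A_t\|\le C\varepsilon,\qquad e^{-C\varepsilon}e^{-2B}-e^{-4E}\le TT^*\le e^{C\varepsilon}e^{-2B}.\tag{4.6}$$
Assertion (i) of Theorem 2.1 follows from the operator monotonicity of the logarithm. Assertion (iii) follows from the min–max principle, since $e^{-E}\le C\varepsilon$.

To prove (ii), let $\Lambda(x)=-\frac12\log(e^{-2x}+e^{-3E})$ for $x\in(-\infty,+\infty]$. By (4.6),
$$e^{-C\varepsilon}\big(e^{-2B}+e^{-3E}\big)\le TT^*+e^{-3E}\le e^{C\varepsilon}\big(e^{-2B}+e^{-3E}\big).$$
Hence $\|\Lambda(H_t)-\Lambda(B)\|\le C\varepsilon$. We also have $|\min(\Lambda(x),E)-\min(x,E)|\le e^{-E}$ for all $x$. Since $f$ is constant on $[E,+\infty]$,
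$$\sup|f\circ\Lambda-f|\le C\varepsilon\|\widehat{f'}\|_{L^1}.$$
For bounded selfadjoint operators $S_1$ and $S_2$, Fourier inversion and the bound $\|e^{irS_1}-e^{irS_2}\|\le|r|\|S_1-S_2\|$ give
$$\|f(S_1)-f(S_2)\|\le\|\widehat{f'}\|_{L^1}\|S_1-S_2\| .$$
We obtain (ii) by comparing successively $f(H_t)$, $f(\Lambda(H_t))$, $f(\Lambda(B))$, $f(B)$ and $f(A_t)$.

Finally, suppose that $\sup a\le E/t$. Then $g_s\le E$, so $R\equiv0$ by (3.5) and (3.6). Thus (4.6) holds without the term $e^{-4E}$. It follows that $\|H_t-A_t\|\le C\varepsilon$ and that $T$ is onto. The same argument for $\bar p$ shows that $T$ is injective, so $U_t$ is unitary. ∎

### 4.3. Proof of Corollary 2.3

The operator $P_h/h$ is unitarily equivalent to the Weyl quantization of $h^{-1}p(\sqrt h\,\cdot)$. This symbol satisfies (H) with the same $L$, and with $\rho/\sqrt h$ in place of $\rho$. Both (2.2) and (2.3) commute with this scaling. Hence $E$ becomes $E/h$, and $\alpha_t$ becomes $h^{-1}\alpha_t(\sqrt h\,\cdot)$.

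Let $A_{t,h}=\operatorname{Op}(\alpha_t(\sqrt h\,\cdot))$, and let $e$ be the normalized coherent state centered at $X/\sqrt h$. Since $\alpha_t$ is bounded and $\|\nabla^2\alpha_t\|_\infty\le C\varepsilon$,
$$\langle A_{t,h}e,e\rangle=\alpha_t(X)+O(\varepsilon h),\qquad\|(A_{t,h}-\alpha_t(X))e\|\to0 .\tag{4.7}$$
Thus $\lambda_1(A_{t,h})=\inf\alpha_t+O(\varepsilon h)$, and (i) follows from Theorem 2.1(iii).

Theorem 2.1(ii) shows that $f(H_{t,h})$ and $f(A_{t,h})$ differ by $O(h)$. Together with (4.7), this gives (iii).

For (ii), the Berezin–Lieb inequalities (see [Si]) place $(2\pi h)^n\operatorname{Tr}(r-A_{t,h})_+$ between $\int(r-\langle A_{t,h}e,e\rangle)_+\,dX$ and $\int(r-\alpha_t)_+\,dX$. By (4.7), it converges to the latter integral for $r<\lambda'$. These functions of $r$ are convex, and the limit is differentiable at $\lambda$. Hence the number of eigenvalues of $A_{t,h}$ below $\lambda+O(h)$ has the stated asymptotics. We conclude by Theorem 2.1(iii). ∎

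## 5. Regularizing effects

We now prove Theorem 2.7. We fix $\varepsilon=\varepsilon(n,L)$ small, and take $t$ and $E$ as in (2.1). Above the energy $E$, we use a weight that keeps growing, like $\sqrt{Eg_s}$.

Under (H+), Cauchy's inequalities bound the third derivatives of $b$ by $C/\rho$. The flow $e^{-sH_b}$ therefore has first derivatives $O(1)$ and second derivatives $O(s/\rho)$. Using $|\nabla a|\le C\sqrt a$, we get
$$|\nabla g_s|\le C\sqrt{sg_s},\qquad\|\nabla^2g_s\|\le Cs\Big(1+\frac{\sqrt{sg_s}}\rho\Big).\tag{5.1}$$

For $N>0$, set
$$\Theta_0(r)=2E\big(\sqrt{1+r/E}-1\big),\qquad\Theta=N\tanh(\Theta_0/N),\qquad\Psi_s=\tfrac12e^{-s}\Theta(g_s).$$
The function $\Theta$ is bounded and concave, and it vanishes at $0$. Uniformly in $N$,
$$0\le\Theta'(r)\le(1+r/E)^{-1/2},\qquad r\Theta'(r)\le\Theta(r),\qquad r|\Theta''(r)|\le C .$$
By (5.1),
$$|\nabla\Psi_s|\le C\varepsilon\rho,\qquad|\nabla\Psi_s|^2\le Ct\Psi_s,\qquad\|\nabla^2\Psi_s\|\le Ct .$$

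Since $(\partial_s+H_b)g_s=a$, we have $(\partial_s+H_b)\Psi_s\le a/2-\Psi_s$. By (3.2), with $m$ replaced by $1$,
$$\mathcal G(z,\nabla\Psi_s)\ge a-H_b\Psi_s-C\sqrt a\,|\nabla\Psi_s|-C|\nabla\Psi_s|^2\ge\frac a2-H_b\Psi_s-Ct\Psi_s\ge\partial_s\Psi_s .$$
Lemma 3.1 gives $\|e^{-tP}F\|_{\Psi_t}\le C\|F\|$ for $F\in\mathscr S$. We let $N\to\infty$ and use $\Theta_0(r)\ge\frac12\min(r,\sqrt{Er})$ to obtain
$$\|e^{-tP}F\|_\Psi\le C\|F\|,\qquad\Psi=\tfrac15\min\big(g_t,\sqrt{Eg_t}\big).\tag{5.2}$$

By (5.1), $\sqrt{g_t}$ is $C$-Lipschitz. The assumption $\ell_j^2\le1+g_t$ thus forces $|\nabla\ell_j|\le C$. Putting the product in anti-Wick order gives $\ell_1^w\cdots\ell_k^w=\operatorname{Op}(q)$, where
$$q=\sum_{\mathcal P}\ \prod_{\{i,j\}\in\mathcal P}c_{ij}\prod_{l\text{ unpaired}}\ell_l,\qquad|c_{ij}|\le C .$$
The sum runs over the partial pairings of $\{1,\dots,k\}$. There are at most $2^kk^r$ of them with $r$ pairs, so $|q|\le C^k(k+g_t)^{k/2}$. By (5.2),
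$$\|\ell_1^w\cdots\ell_k^we^{-tP}\|\le C^k\sup_{r\ge0}\,(k+r)^{k/2}e^{-\min(r,\sqrt{Er})/5}\le C^k\big(k^{k/2}+k^kE^{-k/2}\big).$$
Since $k^k\le e^kk!$ and $E^{-1/2}=\sqrt t/(\varepsilon\rho)$, Theorem 2.7 follows. ∎

## 6. Optimality of the assumptions

We prove Proposition 2.8. The first bound holds because
$$g_t\ge\int_0^t(\xi-\beta s)^2ds\ge\frac{\beta^2t^3}{12}.$$

After a Fourier transform, the operator becomes
$$\widehat Pf=\beta f'+\xi^2f+\|J\|_{L^1}f-J*f .$$
Without the convolution, its semigroup is a translation times a positive function. Convolution with $J$ is bounded and preserves positivity. By the Dyson series, $e^{-t\widehat P}$ preserves positivity.

Let $R=\beta^{1/3}$ and $k=3R^{1/\sigma-1}\le3$. Define $f(\xi)=\min(\xi,1)e^{k\xi}$ on $[0,R]$. Extend it affinely to $[R,R+1]$ with $f(R+1)=0$, and by zero elsewhere. This function is nonnegative, belongs to the domain of $\widehat P$, and satisfies
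$$f'\le kf+e^3\mathbf 1_{[0,1]}\quad\text{almost everywhere}.$$
For $\xi\in[0,1]$ and large $\beta$,
$$J*f(\xi)\ge J(R)\int_{R-1}^Rf\ge e^{-2R^{1/\sigma}+k(R-1)}\ge e^{R^{1/\sigma}-3}\ge\beta e^3 .$$
Since $\beta k=3\beta^\gamma$ and $\gamma>2/3$, it follows that
$$\widehat Pf\le\big(\beta k+(R+1)^2+\|J\|_{L^1}\big)f\le4\beta^\gamma f$$
for large $\beta$. By positivity, $t\mapsto e^{4\beta^\gamma t}e^{-t\widehat P}f$ is nondecreasing. Hence $\|e^{-tP}\|\ge e^{-4\beta^\gamma t}$, which is the second bound. ∎

## 7. Appendix

### 7.1. Proof of Lemma 3.1

Let $r$ be holomorphic with polynomial growth in $\Omega_\rho$. Its Wick symbol is the entire function
$$\tilde r(Z)=\pi^{-n}\int_{\mathbb R^{2n}}r(X)e^{-(X-Z)^2}dX .$$
For $F\in\mathscr S$, we have the standard formula
$$r^wF(z)=\pi^{-n}\int\tilde r(z,\bar y)\,e^{(z-y)\cdot\bar y}F(y)\,dy .\tag{7.1}$$

**1. Change of contour.** Fix $z$, let $c\in\mathbb C^n$ satisfy $|c|\le\rho/16$, and write $d=|z-y|$. The point $Z=(z,\bar y-c)$ satisfies $|\operatorname{Im}Z|\le(d+|c|)/\sqrt2$. Let $Y$ be the point closest to $\operatorname{Im}Z$ in the closed ball of radius $\rho/\sqrt2$. Shifting the integral that defines $\tilde r$ to $\mathbb R^{2n}+iY$ gives
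$$|\tilde r(Z)|\le e^{(d-\rho/2)_+^2/2}\,\pi^{-n}\int|r(X+iY)|e^{-|X-\operatorname{Re}Z|^2}dX .\tag{7.2}$$
Furthermore,
$$\operatorname{Re}(z-y)\cdot\bar y=\tfrac12\big(|z|^2-|y|^2-d^2\big),\qquad\tfrac12(d-\rho/2)_+^2-\tfrac12d^2\le-\tfrac14\min(d^2,\rho d).\tag{7.3}$$

Replace $\bar y$ by $\bar y-c$ in (7.1). By (7.2) and (7.3), the new integrand decays exponentially in $y$, and so do its derivatives in $c$. Its derivative in $c_j$ is the opposite of its derivative in $\bar y_j$, and so has integral zero. The integral is therefore independent of $c$.

We choose $c=\overline{\nabla\Psi(z)}$. Taylor's formula and the assumptions on $\Psi$ give
$$|\Psi(z)-\Psi(y)+\operatorname{Re}(y-z)\cdot c|\le\tfrac18\min(d^2,\rho d).\tag{7.4}$$

**2. The remainder.** Let $Z_z=(z,\bar z-c)$. We apply the preceding step to
$$r_z(Z)=p(Z)-p(Z_z)-p'(Z_z)(Z-Z_z).$$
By (H) and the Lipschitz bound on $m$, we have $|r_z(Z)|\le Cm(z)(1+|Z-Z_z|)^3$ on $\Omega_\rho$. For $Z=(z,\bar y-c)$, we have $|Z-Z_z|=d$ and $|Y-\operatorname{Im}Z_z|\le d$. The integral in (7.2) is therefore at most $Cm(z)(1+d)^3$.

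Put $f(y)=|F(y)|e^{\Psi(y)-|y|^2/2}$. From (7.1)–(7.4),
$$|r_z^wF(z)|e^{\Psi(z)-|z|^2/2}\le Cm(z)\int(1+d)^3e^{-\min(d^2,d/L)/8}f(y)\,dy .$$
Since $m(z)\le Cm(y)(1+d)$, Schur's test bounds the contribution of this term to $\langle PF,F\rangle_\Psi$ by $C\int mf^2$.

**3. The affine part.** The remaining part of $PF(z)$ is
$$p(Z_z)F(z)+\partial_wp(Z_z)\cdot(\partial_z-\bar z+2\partial_z\Psi)F(z).$$
The real part of $p(Z_z)$ is $\mathcal G(z,\nabla\Psi(z))$, which gives the main term. Multiplied by $\bar Fe^{2\Psi-|z|^2}$, the second term equals $\partial_wp(Z_z)\cdot\partial_z(f^2)$. The derivative of $z\mapsto\partial_wp(Z_z)$ is $O(m(z))$, so an integration by parts bounds its contribution by $C\int mf^2$.

Under (H+), all these estimates hold with $m$ replaced by $1$. ∎

### 7.2. Generation of the semigroup

The constants in this subsection may depend on $p$. Let $N=1+|x|^2+|D_x|^2$. By (H) and Cauchy's inequalities, the Weyl symbols of $P$ and $[N,P]$ are $O(1+|X|^2)$, together with all their derivatives. These two operators therefore map $D(N^{k+1})$ continuously to $D(N^k)$ for every $k$. In particular, $N^kPN^{-k}-P$ is bounded.

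Let $J_\eta=(1+\eta N)^{-1}$. The commutator $[J_\eta,P]=-\eta J_\eta[N,P]J_\eta$ is uniformly bounded and tends strongly to zero as $\eta\to0$. It follows that $\mathscr S$ is a core for the maximal realization of $P$. The same holds for $\bar p^w$, which is thus the adjoint of $P$.

By (3.1) and the Lumer–Phillips theorem, $-P$ and $-P^*$ generate semigroups. Since $N^kPN^{-k}$ is a bounded perturbation of $P$, and likewise for $P^*$, these semigroups are strongly continuous on each $D(N^k)$. They therefore preserve $\mathscr S$, and their orbits are smooth in $\mathscr S$. This justifies the differentiations in Sections 3 and 5.
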